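\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Haldane's formula in Cannings models:\\ A short proof for moderate selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger that, in a Cannings model of size $N$ with a paintbox representation and asymptotic offspring variance $\rho^2$, a single mutant with a moderately weak advantage $s_N$ fixes with probability $2s_N/\rho^2+o(s_N)$. In equilibrium, one generation changes neither the expected number of potential ancestors nor the expected reciprocal of this number. By the inequalities of Cauchy--Schwarz and Jensen, the first fact gives the upper bound on the fixation probability and the second gives the lower bound. The proof uses only three moments of the weights. It applies whenever $N^{-1}\ll s_N\ll 1$, and so includes the conjectured boundary case $s_N\sim N^{-1/2}$.
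\end{abstract}

\section{Introduction}

Cannings models \cite{Can} describe a haploid population of fixed size $N$ with discrete generations and exchangeable offspring numbers. In those that have a \emph{paintbox representation}, each generation receives random weights $W_1,\dots,W_N$, and the children choose their parents independently according to these weights. Equal weights give the Wright--Fisher model. Selection is included by multiplying the weight of every wildtype individual by $1-s_N$. A rule that goes back to Haldane \cite{Hal} predicts that a single beneficial mutant then takes over the population with probability
\begin{equation}\label{haldane0}
\pi_N\sim \frac{2s_N}{\rho^2}\qquad\text{as }N\to\infty,
\end{equation}
where $\rho^2$ is the limiting offspring variance.

Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger \cite[Theorem 3.5]{BGPWa} proved \eqref{haldane0} under the assumptions
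\begin{equation}\label{old}
\E[W_1^2]=\frac{\rho^2}{N^2}+O(N^{-3}),\qquad \E[W_1^3]=O(N^{-3}),\qquad N^{-1+\eta}\le s_N\le N^{-1/2-\eta}
\end{equation}
with $\eta>0$, together with one of two further requirements: a) $s_N\le N^{-2/3-\eta}$, or b) a bound on the moments of $W_1$ up to an order that diverges with $N$. Building on the ancestral selection graph of Krone and Neuhauser \cite{KN} and on its discrete version by Gonz\'alez Casanova and Span\`o \cite{GS}, they identified $N\pi_N$ as the equilibrium mean of a Markov chain that counts potential ancestors, the \emph{Cannings ancestral selection process} (CASP). They evaluated this mean in case a) by a coupling with the Moran model, and in case b) by estimates for large jumps, hitting times and exit times. In \cite{BGPWb} the same authors treated $N^{-1/2+\eta}\le s_N\le N^{-\eta}$ for a narrower class of weights, using couplings with Galton--Watson processes. Both papers leave the case $s_N\sim N^{-1/2}$ as a conjecture.

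We keep the representation of $\pi_N$ from \cite{BGPWa}, which we reprove in Section \ref{secdual}, and then look at just one step of the stationary CASP. The idea of bounding the equilibrium mean through the drift of test functions is not new; see \cite{GZ} for the general method. The work closest to ours is that of Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP}, who applied it to fixation in a continuous-time model with Beta-coalescent genealogies. They use a linear function for the upper bound, as we do, and a combination of two positive powers for the lower bound. Our contribution is the use of the test function $1/a$, together with two occupancy inequalities (Lemma \ref{lemcoal}) that hold for every paintbox and every number of lines. Because of this uniformity we never have to localise the chain, bound its jumps or study its approach to equilibrium.

The outcome is a pair of explicit bounds for fixed $N$ (Proposition \ref{prop}). They imply Haldane's formula under \eqref{old} with neither a) nor b), and indeed for all $N^{-1}\ll s_N\ll1$ (Theorem \ref{thm}). The proof, given in Sections \ref{secdual} and \ref{secproof}, uses no result from the papers cited above.

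\section{Cannings models with selection}\label{secmodel}

We recall the two Markov chains of \cite{BGPWa}. Fix $N\ge2$ and $s\in(0,1)$, and write $[k]:=\{1,\dots,k\}$.

\subsection{The paintbox and the frequency process}

Let $\W=(W_1,\dots,W_N)$ be an exchangeable vector of non-negative weights with sum $1$, and put $S_k:=W_1+\dots+W_k$. The number $K_g$ of wildtype individuals in generation $g$ is a Markov chain on $\{0,\dots,N\}$. Given $K_g=k$, one draws a fresh copy of $\W$, and then $K_{g+1}$ is binomial with parameters $N$ and
\begin{equation}\label{Pk}
P_k:=\frac{(1-s)S_k}{(1-s)S_k+(1-S_k)}=\frac{(1-s)S_k}{1-sS_k}.
\end{equation}
The states $0$ and $N$ are absorbing. One of them is reached almost surely, because from any state $k$ this happens in one step with probability $\E[P_k^N+(1-P_k)^N]\ge2^{-N}$. The \emph{fixation probability} of a single beneficial mutant is
\[
\pi:=\PP(K_g=0\text{ eventually}\mid K_0=N-1).
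\]

\subsection{The ancestral selection process in equilibrium}

Given $\W$, throw balls $1,2,\dots$ independently into $N$ boxes, with probability $W_i$ for box $i$. Let $D_h$ be the number of boxes occupied by the first $h$ balls. The probabilities that two, respectively three, given balls share a box are
\begin{equation}\label{cd}
c:=\E\Big[\sum_{i=1}^N W_i^2\Big]=N\E[W_1^2],\qquad d:=\E\Big[\sum_{i=1}^N W_i^3\Big]=N\E[W_1^3].
\end{equation}
Independently of the weights and the balls, let $G_1,G_2,\dots$ be i.i.d.\ with $\PP(G_1=j)=(1-s)s^{j-1}$ for $j\ge1$. The CASP is the Markov chain on $[N]$ whose transition law from $a$ is the law of $D_{G_1+\dots+G_a}$. Thus each line first splits into a geometric number of lines (the \emph{branching step}), and then lines that fall into the same box merge (the \emph{coalescence step}).

Like every finite Markov chain, the CASP has a stationary distribution. Let $A$ have such a distribution and be independent of everything else. Stationarity means that
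\begin{equation}\label{stat}
D_H\stackrel{d}{=}A,\qquad\text{where } H:=G_1+\dots+G_A.
\end{equation}
Note that $H$ has finite mean and is independent of the weights and the balls.

\section{Main results}

\subsection{Bounds for a fixed population size}

\begin{proposition}[Bounds on the fixation probability]\label{prop}
If $\theta:=2sd/c^2<1$, then
\begin{equation}\label{bounds}
\frac{1}{1+\theta}\,\frac{2s}{c}-1\;\le\;\frac{N\pi}{1-s}\;\le\;\frac{1}{1-\theta}\Big(\frac{2s}{c}+1\Big).
\end{equation}
\end{proposition}

\subsection{Haldane's formula for moderate selection}

Now let $\W=\W^{(N)}$ and $s=s_N$ depend on $N$, and write $\pi_N,c_N,d_N,\theta_N$ accordingly. We assume that, as $N\to\infty$,
\begin{equation}\label{moments}
N^2\,\E\big[(W_1^{(N)})^2\big]\to\rho^2\in[1,\infty)\qquad\text{and}\qquad \E\big[(W_1^{(N)})^3\big]=O(N^{-3}).
\end{equation}

\begin{theorem}[Haldane's formula]\label{thm}
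If \eqref{moments} holds, $s_N\to0$ and $Ns_N\to\infty$, then
\[
\pi_N=\frac{2s_N}{\rho^2}+o(s_N).
\]
If moreover $\E[(W_1^{(N)})^2]=\rho^2N^{-2}+O(N^{-3})$, then the error term is $O(s_N^2+N^{-1})$.
\end{theorem}

These hypotheses follow from \eqref{old}, so Theorem \ref{thm} contains both parts of \cite[Theorem 3.5]{BGPWa}.

The proof is guided by the following heuristic. When there are $a$ lines, branching increases their number by a fraction of about $s$, and coalescence reduces it by a fraction of about $ca/2$. So the drift of $a$ is about $sa-ca^2/2$, and the drift of $1/a$ is about $c/2-s/a$. Both drifts have mean zero in equilibrium. Hence both outer terms in
\[
\frac{1}{\E[1/A]}\;\le\;\E[A]\;\le\;\frac{\E[A^2]}{\E[A]}
\]
should be close to $2s/c$, while the middle term equals $N\pi$.

\begin{remark}
\begin{itemize}
\item[a)] (The exponent $1/2$) Theorem \ref{thm} confirms the conjecture for $s_N\sim N^{-1/2}$ made in \cite[Remark 3.6 b)]{BGPWa}. Among $Ns_N$ lines, the expected number of collisions per generation is of order $Ns_N^2$, and the arguments of \cite{BGPWa} need this to be small. Ours needs only that a small fraction of the lines collide, which is what $\theta_N\to0$ expresses.
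\item[b)] (Other scalings of the weights) Without \eqref{moments}, Proposition \ref{prop} still gives $N\pi_N\sim2s_N/c_N$ whenever $c_N\ll s_N\ll c_N^2/d_N$; here $s_N\to0$ because $c_N^2\le d_N$. Such sequences $(s_N)$ exist precisely when $d_N=o(c_N)$, which is M\"ohle's condition \cite{M00} for convergence of the neutral genealogy to Kingman's coalescent.
\end{itemize}
\end{remark}

The next lemma provides examples. It is not needed for Theorem \ref{thm} and is proved at the end of Section~\ref{secproof}.

\begin{lemma}[Dirichlet-type weights]\label{lemex}
Let $W_i^{(N)}=Y_i/(Y_1+\dots+Y_N)$, where $Y_1,Y_2,\dots$ are i.i.d.\ and strictly positive with $\E[Y_1^3]<\infty$. Then \eqref{moments} holds with $\rho^2=\E[Y_1^2]/\E[Y_1]^2$.
\end{lemma}

Thus Theorem \ref{thm} also contains the main theorem of \cite{BGPWb}, which concerns these weights and requires an exponential moment of $Y_1$.

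\section{The fixation probability as an equilibrium mean}\label{secdual}

The following identity is \cite[Corollary 3.3]{BGPWa}, where it is derived from a graphical construction. We check the underlying sampling duality directly over one generation, as is customary for neutral Cannings models (cf.\ \cite{M99}).

\begin{lemma}[Duality]\label{lemdual}
We have $N\pi=\E[A]$.
\end{lemma}

\begin{proof}
For $0\le k\le N$ and $a\in[N]$ let $F(k,a):=\binom ka/\binom Na$, the probability that a uniform $a$-subset of $[N]$ lies in $[k]$. Put $u(k):=\E[F(k,A)]$. Then
\[
\E[u(K_1)\mid K_0=k]=\E\big[P_k^{A}\big]=\E\big[S_k^{H}\big]=\E[F(k,D_H)]=u(k).
\]
The first equality holds because $\E\big[\binom Ba\big]=\binom Na p^a$ for a Binomial$(N,p)$ variable $B$. The second follows from \eqref{Pk} and $\E[z^{G_1}]=(1-s)z/(1-sz)$. In the third, both sides are the probability that the first $H$ balls all fall into $[k]$, since by exchangeability the set of occupied boxes is uniform given its size. The fourth is \eqref{stat}.

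Hence $u(K_g)$ is a bounded martingale. As $u(0)=0$, $u(N)=1$ and $(K_g)$ is absorbed almost surely, we get $1-\pi=u(N-1)=1-\E[A]/N$.
\end{proof}

\section{The number of lines and its reciprocal. Proof of Theorem \ref{thm}}\label{secproof}

We estimate how the two steps of the CASP change the number of lines and its reciprocal.

\begin{lemma}[Branching step]\label{lembranch}
Let $m:=\E[H]$. Then $m=N\pi/(1-s)$, and
\[
\E[H-A]=sm,\qquad \E\Big[\frac1A-\frac1H\Big]\ge\frac{s}{m+1}.
\]
\end{lemma}

\begin{proof}
Both equalities follow from $m=\E[A]\,\E[G_1]=\E[A]/(1-s)$ and Lemma \ref{lemdual}. By symmetry, $\E[G_1/H\mid A]=1/A$. The event $\{G_1\ge2\}$ has probability $s$, and by lack of memory the conditional law of $H$ given this event is the law of $H+1$. With Jensen's inequality we obtain
\[
\E\Big[\frac1A-\frac1H\Big]=\E\Big[\frac{G_1-1}{H}\Big]\ge\E\Big[\frac{\mathbf 1_{\{G_1\ge2\}}}{H}\Big]=s\,\E\Big[\frac1{H+1}\Big]\ge\frac s{m+1}.\qedhere
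\]
\end{proof}

\begin{lemma}[Coalescence step]\label{lemcoal}
For every integer $h\ge1$,
\[
\E[h-D_h]\ge\frac{c^2}{2}\,\frac{h(h-1)}{c+dh},\qquad \E\Big[\frac1{D_h}-\frac1h\Big]\le\frac{c+dh}{2}.
\]
\end{lemma}

\begin{proof}
The case $h=1$ is trivial, so let $h\ge2$. Say that a pair of balls \emph{collides} if both fall into the same box; this has probability $c$. Two distinct pairs both collide with probability $d$ if they have a ball in common. If they are disjoint, the probability is $\E[(\sum_iW_i^2)^2]$, which is at most $d$ because $(\sum_iW_i^2)^2\le\sum_iW_i\cdot\sum_iW_i^3$. So the number $X$ of colliding pairs among any $n$ given pairs satisfies
\begin{equation}\label{pairs}
\E[X]=nc,\qquad \E[X(X-1)]\le n^2d.
\end{equation}
Write $D:=D_h$, and let $C:=h-D$. This is the number of balls among the first $h$ that fall into an already occupied box.

\smallskip\noindent
1. For $1\le j<h$ let $X_j$ be the number of earlier balls with which ball $j+1$ collides. By the Cauchy--Schwarz inequality and \eqref{pairs} with $n=j$,
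\[
\E[C]=\sum_{j=1}^{h-1}\PP(X_j>0)\ge\sum_{j=1}^{h-1}\frac{\E[X_j]^2}{\E[X_j^2]}\ge\sum_{j=1}^{h-1}\frac{jc^2}{c+dj}\ge\binom h2\frac{c^2}{c+dh}.
\]

\noindent
2. Let $X:=X_1+\dots+X_{h-1}$ count all colliding pairs among the first $h$ balls, so that $C\le X$. If box $i$ holds $n_i$ of these balls, Cauchy--Schwarz gives $h^2\le D\sum_in_i^2=D(h+2X)$, that is, $C/D\le2X/h$. Since $h-1=D+(C-1)$,
\[
h(h-1)\Big(\frac1D-\frac1h\Big)=(h-1)\frac CD=C+(C-1)\frac CD\le X+\frac2h\,X(X-1).
\]
(If $C=0$, then $X=0$ and all terms vanish.) By \eqref{pairs} with $n=\binom h2$, the right-hand side has expectation at most $\binom h2(c+(h-1)d)$. Dividing by $h(h-1)$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{stat} we may replace $A$ by $D_H$ in the two expectations of Lemma~\ref{lembranch}. Applying Lemma \ref{lemcoal} conditionally on $H$ then yields
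\begin{align}
sm&=\E[H-D_H]\ge\frac{c^2}2\,\E\Big[\frac{H(H-1)}{c+dH}\Big]\ge\frac{c^2}2\,\frac{m(m-1)}{c+dm},\label{up}\\
\frac s{m+1}&\le\E\Big[\frac1{D_H}-\frac1H\Big]\le\frac{c+dm}2.\label{low}
\end{align}
The last step in \eqref{up} is Jensen's inequality: the function $x(x-1)/(c+dx)$ has second derivative $2c(c+d)/(c+dx)^3>0$ for $x\ge0$.

From \eqref{up} we get $m-1\le 2s(c+dm)/c^2=2s/c+\theta m$, which is the upper bound in \eqref{bounds}. The lower bound is clear if $m\ge2s/c$. Otherwise $c+dm\le c(1+\theta)$, and \eqref{low} gives $m+1\ge 2s/(c(1+\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{cd} and \eqref{moments} we have $Nc_N\to\rho^2$ and $d_N=O(N^{-2})$, hence $\theta_N=O(s_N)\to0$. Multiplying \eqref{bounds} by $(1-s_N)/N$ therefore gives
\[
\pi_N=\frac{2s_N}{Nc_N}+O\Big(s_N^2+\frac1N\Big).
\]
Since $s_N^2+1/N=o(s_N)$, the first assertion follows. Under the additional assumption we have $Nc_N=\rho^2+O(1/N)$, which gives the second.
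\end{proof}

\begin{proof}[Proof of Lemma \ref{lemex}]
Moment estimates of this kind appear in \cite{BGPWb}; we include the short argument. We may assume $\E[Y_1]=1$. Then $q:=\E[e^{\lambda(1/2-Y_1)}]<1$ for some small $\lambda>0$, and Markov's inequality gives $\PP(Y_1+\dots+Y_N<N/2)\le q^N$. Consequently
\[
\E\big[(NW_1^{(N)})^3\big]\le8\,\E[Y_1^3]+N^3q^N=O(1).
\]
In particular the variables $(NW_1^{(N)})^2$ are uniformly integrable. They converge almost surely to $Y_1^2$ by the law of large numbers, so their means converge to $\E[Y_1^2]$.
\end{proof}

\end{document}
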